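# Inductive Types in Language Models of the Lambek Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lambek calculus is a logic whose formulas denote sets of words. In this interpretation an inductive type is the plain union of its Kleene approximants, with no bi-orthogonal closure. We show that a sequent can detect the absence of closure. A one-variable sequent, built from product, right division and iteration, is true in all language models and all relational models, yet has no proof in the infinitary Lambek calculus. This answers a question of Kuznetsov. The failure comes from a hypothesis which is a function returning data. For the commutative calculus we prove that completeness holds when no hypothesis hides data behind a function or an intersection, and that cofinite sets of natural numbers then suffice as countermodels. In particular, the commutative Lambek calculus with product and intersection is complete for sets of natural numbers.

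## 1 Introduction

### 1.1 Context and Contributions

**Context.** The *Lambek calculus* [11] has a product and two divisions. In a *language model* they denote concatenation of languages and its residuals; in a *relational model*, composition of relations and its residuals. Completeness was proved by Pentus [17] for languages, and by Andréka and Mikulás [1] for relations.

The simplest inductive type one can add is *iteration*, $A^+$ or $A^*$, governed by an $\omega$-rule. The resulting calculi are called $\mathbf L^+_\omega$ and $\mathbf L^*_\omega$. Kuznetsov asked whether $\mathbf L^+_\omega$ is complete for language models [7, §5]. He later recorded the completeness of $\mathbf L^*_\omega$ as open for three classes: language models, regular language models and relational models [8].

A second question concerns the *commutative* calculus, whose interpretation by sets of numbers or vectors goes back to van Benthem [2]. We know of no completeness theorem for these models that covers the product.

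We view the first question in the light of Pavaux's study of inductive types in ludics [16]. Types in ludics are closed under bi-orthogonality. Pavaux shows that for data types the closure adds nothing to the union of the Kleene approximants. Language models have this property by definition, and we examine its logical consequences.

**Contributions.**

- We prove that $\mathbf L^+_\omega$ and $\mathbf L^*_\omega$ are incomplete for language models, for regular language models and for relational models (Corollary 5). A single sequent, with one variable and no additive connective, settles all six cases. It remains underivable when exchange is allowed (Theorem 4).
- We prove that the commutative calculus with product, intersection and arbitrary data types is complete for cofinite sets of natural numbers, on the class of *tame* sequents (Theorem 9). Every sequent without data types is tame, which answers the second question (Corollary 10). The sequent of Theorem 4 violates tameness at just one occurrence of iteration.

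**Related Work.** The known incompleteness results involving distributivity use an additive connective. Kanovich, Kuznetsov and Scedrov [6] obtain one from disjunction and divisions. Kuznetsov and Ryzhkova [10] obtain one from intersection and iteration. We take from these works the idea of disguising an instance of distributivity; here iteration has to supply both the union and the intersection.

On the positive side, when iteration occurs only as a denominator, completeness holds for relational models [10, 9], and for language models in the absence of product [10]. In the commutative case, Buszkowski [4] treats the product using powersets of arbitrary commutative semigroups. Larchey-Wendling and Galmiche [12] use subsets of $\mathbb N^d$ for a fragment of linear logic tailored to counter machines. Cofinite countermodels were introduced by Buszkowski for the product-free calculus [3]; see also [6].

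Our completeness proof borrows three further techniques. The first is Okada's method of proving two different inclusions for hypotheses and for goals [13]. The second is the stepwise addition of factors witnessing products [4, 1, 17]. The third is Palka's approximation of negative iterations [15].

### 1.2 Background

**Internal Completeness.** A construction on types is *internally complete* when its result is already closed [5]. For an infinite union, this says that every member of the limit lies in one of the approximants. One may then reason by cases on the approximant *without consuming the member*. A linear proof cannot always do so, and our counterexample is built on this difference.

**Tests and the Daimon.** To prove internal completeness for unions, Pavaux uses a test which follows one prescribed path and accepts, by playing the daimon, as soon as the interaction leaves that path. Our numerical countermodels resemble this test. They check derivability on a finite prescribed set of configurations and accept the configurations beyond it. A similar truncation occurs in finite phase models [14]; the new difficulty is that every product must split as an actual sum of numbers. We use the viewpoint of [16] on unions, but none of its theorems.

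### 1.3 Outline

Section 2 defines the calculi and their models. Section 3 proves incompleteness. Section 4 introduces tame sequents and constructs their numerical countermodels. The longer verifications of Section 4 are in the appendices.

## 2 The Lambek Calculus with Data Types

### 2.1 Formulas and Rules

**Definition 1.** A **data connective** of arity $r\ge1$ is a non-empty set $\mathcal L$ of words over $\{1,\dots,r\}$. **Formulas** are generated by
$$A,B::=p\mid A\cdot B\mid A\backslash B\mid B/A\mid A\wedge B\mid \mathcal L(A_1,\dots,A_r).$$
For a word $\sigma=i_1\dots i_k$, we write $A_\sigma$ for the sequence $A_{i_1},\dots,A_{i_k}$.

**Example 2.** Disjunction is the connective $\{1,2\}$. Iteration $A^+$ is given by $\{1,11,111,\dots\}$, and $A^*$ by adding the empty word. The type of trees $\mu X.\,A\vee(X\cdot B\cdot X)$ is given by the union of the Kleene approximants $\mathcal L_0=\emptyset$, $\mathcal L_{n+1}=\{1\}\cup\mathcal L_n\,2\,\mathcal L_n$.

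Derivations are well-founded trees built from the axioms $p\vdash p$ and the following rules.

$$\frac{\Theta[A,B]\vdash C}{\Theta[A\cdot B]\vdash C}\qquad \frac{\Gamma\vdash A\quad\Delta\vdash B}{\Gamma,\Delta\vdash A\cdot B}\qquad \frac{\Theta[A_i]\vdash C}{\Theta[A_1\wedge A_2]\vdash C}\qquad \frac{\Gamma\vdash A\quad\Gamma\vdash B}{\Gamma\vdash A\wedge B}$$

$$\frac{\Gamma\vdash A\quad\Theta[B]\vdash C}{\Theta[\Gamma,A\backslash B]\vdash C}\qquad \frac{A,\Gamma\vdash B}{\Gamma\vdash A\backslash B}\qquad \frac{\Gamma\vdash A\quad\Theta[B]\vdash C}{\Theta[B/A,\Gamma]\vdash C}\qquad \frac{\Gamma,A\vdash B}{\Gamma\vdash B/A}$$

$$\frac{(\Theta[A_\sigma]\vdash C)_{\sigma\in\mathcal L}}{\Theta[\mathcal L(\vec A)]\vdash C}\qquad \frac{\Gamma_1\vdash A_{i_1}\quad\dots\quad\Gamma_k\vdash A_{i_k}}{\Gamma_1,\dots,\Gamma_k\vdash\mathcal L(\vec A)}\ (i_1\dots i_k\in\mathcal L)$$

There are four calculi. In a **strict** calculus, antecedents are non-empty and no data connective contains the empty word. In a **commutative** calculus, antecedents are multisets.

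The calculus $\mathbf L^+_\omega$ is the strict non-commutative one, restricted to $\cdot,\backslash,/,{}^+$. The calculus $\mathbf L^*_\omega$ is the non-strict non-commutative one, restricted to $\cdot,\backslash,/,{}^*$; there $A^+$ abbreviates $A\cdot A^*$.

### 2.2 Models

**Definition 3.** A **language model** maps variables to subsets of $\Sigma^+$ in the strict case, and of $\Sigma^*$ otherwise. Writing $[\![\Gamma]\!]$ for the concatenation of the values of the formulas in $\Gamma$, we put
$$[\![A\cdot B]\!]=[\![A]\!][\![B]\!],\qquad [\![A\wedge B]\!]=[\![A]\!]\cap[\![B]\!],\qquad [\![\mathcal L(\vec A)]\!]=\bigcup_{\sigma\in\mathcal L}[\![A_\sigma]\!],$$
$$[\![A\backslash B]\!]=\{w\mid[\![A]\!]w\subseteq[\![B]\!]\},\qquad [\![B/A]\!]=\{w\mid w[\![A]\!]\subseteq[\![B]\!]\},$$
where $w$ ranges over $\Sigma^+$ or $\Sigma^*$ accordingly. A sequent $\Gamma\vdash C$ is **true** if $[\![\Gamma]\!]\subseteq[\![C]\!]$.

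The model is **regular** if all variables denote regular languages. It is **numerical** if $\Sigma$ has one letter; we then identify words with numbers and concatenation with addition.

**Relational models** are defined in the same way, with composition in place of concatenation. Formulas denote subsets of a fixed transitive relation in the strict case, and of a square $W\times W$ otherwise.

By induction on derivations, the non-commutative calculi are sound for language and relational models, and the commutative calculi are sound for numerical models.

## 3 Functions Returning Data

In this section we turn the internal completeness of one infinite union into a sequent. We then refute this sequent in a model where closure enlarges that union.

### 3.1 Where Incompleteness Arises

Write $p^n$ for the product of $n$ copies of $p$, and let
$$V=(p^2)^+,\qquad U=(p^3)^+,\qquad Y=(p^5)^+\cdot(p^7)^+\cdot(p^8)^+,\qquad D=Y/(U\cdot p^{20}).$$
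Consider the sequent
$$V/U,\ p^3,\ p^2\ \vdash\ D\cdot V.\tag{$\dagger$}$$

**Theorem 4.** *The sequent $(\dagger)$ is true in every language model and every relational model. It is derivable in none of the four calculi, even if the cut rule is added.*

**Corollary 5.** *The calculi $\mathbf L^+_\omega$ and $\mathbf L^*_\omega$ are incomplete for language models, for regular language models and for relational models.*

The two halves of the theorem are Propositions 6 and 7. Both use the set
$$E=\{5i+7j+8k\mid i,j,k\ge0\}=\mathbb N\setminus\{1,2,3,4,6,9,11\}.$$

**Proposition 6.** *The sequent $(\dagger)$ is true in every language model and every relational model.*

*Proof.* We identify formulas with their values. Product distributes over unions, so
$$Y=\bigcup_{t\in E}p^{20+t},\qquad U\cdot p^{20}=\bigcup_{n\ge1}p^{20+3n}.$$
Hence a set $X$ is included in $D$ exactly when $X\,p^{20+3n}\subseteq Y$ for all $n\ge1$. Put $C=(V/U)\,p^3$. We establish two inclusions.

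- $p^4\subseteq D$. Indeed $4+3n\in E$ for all $n\ge1$.
- $C\cap p^2\subseteq D$. For $n=1$ we have $p^2p^{23}\subseteq Y$, because $5\in E$. For $n\ge2$ we have
$$C\,p^{20+3n}=(V/U)\,p^{3(n-1)}\,p^{26}\subseteq V\,p^{26}\subseteq Y,$$
because $6+2m\in E$ for all $m\ge1$.

Now $C\subseteq V=p^2\cup p^2V$, so $C\subseteq(C\cap p^2)\cup p^2V$. Therefore
$$C\,p^2\ \subseteq\ (C\cap p^2)\,p^2\ \cup\ p^4V\ \subseteq\ D\,V.\qquad\square$$

### 3.2 A Union That Is Not Closed

**Proposition 7.** *The sequent $(\dagger)$ is not derivable in the non-strict commutative calculus with cut, hence in none of the four calculi.*

*Proof.* Consider the free commutative monoid on two generators $x$ and $e$. Call a subset $X$ **closed** if, for every element $u$ of the monoid,
$$ux^{2m}\in X\text{ for all }m\ge1\quad\Longrightarrow\quad uex^{3n}\in X\text{ for all }n\ge1.$$
Closed sets are stable under intersections and under the maps $X\mapsto\{w\mid uw\in X\}$. Writing $\mathrm{cl}$ for the associated closure, it follows that $X/X'$ is closed whenever $X$ is, and that $\mathrm{cl}(X)\,\mathrm{cl}(X')\subseteq\mathrm{cl}(XX')$.

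We thus have a phase model, as in [14]. Interpret $p$ by the closed set $\{x\}$. Interpret the connectives as in Definition 3, applying $\mathrm{cl}$ after each product and each data connective. Every rule, including cut, preserves truth. For the left rules of product and data, this is because the set of elements which a given context sends into a closed set is closed.

A formula built from $p$ by product and iteration denotes the closure of the corresponding set of powers of $x$. In particular $ex^{3n}\in[\![V]\!]$ for all $n\ge1$. The closed set $\{w\mid ew\in[\![V]\!]\}$ therefore contains $[\![U]\!]$, that is, $e\in[\![V/U]\!]$. So $ex^5$ belongs to the value of the antecedent of $(\dagger)$. We show that $ex^5\notin[\![D\cdot V]\!]$.

For a set $X$, put $X_0=\{i\mid x^i\in X\}$ and $X_1=\{i\mid ex^i\in X\}$. The closure condition raises the exponent of $e$ by one. Hence $\mathrm{cl}(X)_0=X_0$ and $\mathrm{cl}(X)_1=X_1\cup F(X_0)$, where
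$$F(I)=\{j+3n\mid j\ge0,\ n\ge1,\ j+2m\in I\text{ for all }m\ge1\}.$$
Omitting the brackets $[\![\cdot]\!]$, we obtain the following bounds.

1. The elements of $V_0$ are at least $2$, and those of $V_1$ at least $3$.
2. We have $Y_0=20+E$ and $Y_1=F(20+E)$. If $j\le25$, the sequence $j+2,j+4,\dots$ meets $26$ or $29$, and neither is in $Y_0$. So the elements of $Y_1$ are at least $29$.
3. If $i\in D_1$ then $i+23\in Y_1$, so $i\ge6$.
4. If $i\in D_0$ then $i+3n\in E$ for all $n\ge1$. This excludes $i=0,1,2,3$, since $3,4,11,6\notin E$. So $i\ge4$.

Finally,
$$(D\cdot V)_1=(D_0+V_1)\cup(D_1+V_0)\cup F(D_0+V_0).$$
The elements of these three sets are at least $7$, $8$ and $7$ respectively. Hence $5\notin(D\cdot V)_1$. $\square$

*Remark.* In this model $ex^3$ belongs to $V$ but to none of the sets $p^{2m}$, so internal completeness fails for this union. Computationally, the proof of Proposition 6 calls the function $V/U$, inspects the length of the answer, and in one case calls the function again on another argument. A linear proof has spent the function after the first call.

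## 4 Tame Sequents and Natural Numbers

From now on the calculus is commutative, strict or not. The two divisions then have the same rules, and we write only $B/A$.

### 4.1 Tameness and Finite Approximants

**Definition 8.** A sequent is **tame** if it has the form $H_1,\dots,H_n\vdash P$, where
$$\begin{aligned}
P&::=p\mid P\cdot P\mid P\wedge P\mid P/H\mid\mathcal L(P,\dots,P),\\
N&::=p\mid N\cdot N\mid N\wedge N\mid N/P,\\
H&::=N\mid H\cdot H\mid\mathcal L(H,\dots,H).
\end{aligned}$$

As usual, the succedent is positive, the antecedent is negative, and polarity is reversed in denominators. Tameness allows positive data anywhere. It allows negative data where it can be inspected as soon as it is assumed. In $(\dagger)$, the only offending occurrence is the numerator of $V/U$.

**Theorem 9.** *For a tame sequent, the following are equivalent:*

1. *it is derivable in the commutative calculus;*
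2. *it is true in all numerical models;*
3. *it is true in all numerical models in which every variable denotes a cofinite set.*

**Corollary 10.** *The commutative Lambek calculus with product and intersection is complete for sets of natural numbers, and for sets of finite multisets over any non-empty alphabet. Its non-strict version is also complete for sets of heaps.*

Here a heap is a finite partial map on an infinite set of locations, and heaps compose by disjoint union, as in separation logic.

*Proof.* Sequents without data connectives are tame. Pull a numerical countermodel back along the map which sends a multiset or a heap to its cardinality. An object of cardinality $m+n$ splits into objects of cardinalities $m$ and $n$. Every object can also be composed with one of any given cardinality. By induction, the value of each formula is the inverse image of its numerical value, so the sequent remains false. $\square$

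Only $(3)\Rightarrow(1)$ needs proof in Theorem 9. We first cut the unions down to finite ones. The **$n$-th approximant** of a sequent replaces each negative data connective by the set of its words of length at most $n$. We take $n$ large enough for these sets to be non-empty.

**Lemma 11.** *If a sequent is underivable, so are its $n$-th approximants for all large $n$. A model which falsifies an approximant falsifies the sequent.*

The proof is in Appendix A.

The **instances** of a formula $H$ are multisets of formulas $N$, defined as follows.

- An instance of $H\cdot H'$ is the union of an instance of $H$ and an instance of $H'$.
- An instance of $\mathcal L(\vec H)$ is a union of instances of $H_{i_1},\dots,H_{i_k}$, for some $i_1\dots i_k\in\mathcal L$.
- Any other formula is its own only instance.

Every $H$ has an instance, and a straightforward induction gives two facts.

- **(I1)** If $\Delta$ is an instance of $H$, then $[\![\Delta]\!]\subseteq[\![H]\!]$.
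- **(I2)** If $\Theta,\Delta\vdash C$ is derivable for every instance $\Delta$ of $H$, then so is $\Theta,H\vdash C$.

By Lemma 11, (I1) and (I2), it suffices to falsify an underivable sequent $\Delta_0\vdash P_0$ in which $\Delta_0$ consists of formulas $N$ and all negative data connectives are finite. We fix such a sequent. Let $\Phi$ be its set of subformulas. The letters $P,N,H$ now range over the members of $\Phi$ which occur in the corresponding roles.

The **size** of a variable is $1$. For product, division and intersection, $|A\circ B|=|A|+|B|+1$. We put $|\mathcal L(\vec A)|=1+k\sum_i|A_i|$, where $k\ge1$ is fixed for each $\mathcal L$ and bounds the lengths of its words when $\mathcal L$ is finite. The size of a multiset is the sum of the sizes of its members. Proper subformulas are smaller, and each instance of $H$ has size at most $|H|$. Let
$$c=\max_{A\in\Phi}|A|,\qquad K=c+|P_0|+|\Delta_0|.$$

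### 4.2 Tokens

Let $*$ be a new symbol; no sequent containing it is derivable. For multisets $\Gamma,\Delta$ over $\Phi\cup\{*\}$, write $\Gamma\preceq\Delta$ if, for all $\Theta$ and $C$,
$$\Theta,\Delta\vdash C\text{ derivable}\quad\Longrightarrow\quad\Theta,\Gamma\vdash C\text{ derivable}.$$
This says that $\Gamma$ lies in the bi-orthogonal of $\Delta$, the tests being the pairs $(\Theta,C)$. The relation $\preceq$ is a preorder compatible with union. The left rules give:

- $A\cdot B\preceq A,B$ and $A_1\wedge A_2\preceq A_i$;
- $B/A,\Gamma\preceq B$ whenever $\Gamma\vdash A$ is derivable.

Moreover $\Gamma\preceq\Delta$ holds vacuously when $\Delta$ contains $*$.

We construct a finite set of **tokens**. Each token has a label in $\Phi\cup\{*\}$, a positive size, and a rank in $\{0,\dots,K\}$. A **bag** is a finite multiset of tokens, written additively. For a bag $\gamma$, let $\lambda(\gamma)$ be its multiset of labels, $s(\gamma)$ its total size, and $r(\gamma)$ the least rank of its tokens ($K$ if $\gamma$ is empty). Its **slack** is
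$$b(\gamma)=r(\gamma)-s(\gamma).$$
Note that $b(\gamma+\delta)\le b(\gamma)-s(\delta)$. Tokens are created as follows.

- For each $A\in\Phi$ there is a token $g_A$ of label $A$, size $|A|$ and rank $K$. For a multiset $\Delta$ we write $g_\Delta$ for the corresponding bag.
- Take $\rho=K,K-1,\dots,1$ in this order. Consider each bag $\gamma$ with $r(\gamma)=\rho$ and $s(\gamma)\le cK$. Consider also each choice of labels $\alpha,\beta$ and sizes $i,j\ge1$ such that
$$\lambda(\gamma)\preceq\alpha,\beta\qquad\text{and}\qquad i+j<s(\gamma).$$
For each such choice, create two fresh tokens $y,z$ of rank $\rho-1$, with labels $\alpha,\beta$ and sizes $i,j$, together with a **reduction rule** $y+z\to\gamma$.
- Finally there are two **fillers** $\sharp_1,\sharp_2$, of label $*$, size $1$ and rank $0$. They occur in no rule.

Each stage creates finitely many tokens. Rules may be applied inside any bag, and a bag is **normal** if no rule applies to it.

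**Definition 12.** A bag $\gamma$ is **$P$-good** if $\lambda(\gamma)\vdash P$ is derivable or $b(\gamma)<c+|P|$.

The second alternative plays the part of the daimon: a bag with little slack is accepted without being checked.

**Lemma 13.** *Every bag reduces to a normal bag, and reduction preserves $P$-goodness.*

*Proof.* A step replaces two tokens by tokens of higher rank. The numbers of tokens of rank $0,1,\dots,K$ thus decrease lexicographically, so reduction terminates.

Suppose $\gamma$ reduces to $\gamma'$ in one step. Then $\lambda(\gamma')\preceq\lambda(\gamma)$. The size grows by at least one and the rank by at most one, so $b(\gamma')\le b(\gamma)$. $\square$

The next proposition represents bags by numbers. Put $M_k=1\cdot3\cdots(2k-1)$ and $M=M_c$.

**Proposition 14.** *There are positive integers $B,L$ and an additive map $h$ from bags to $\mathbb N$, with image $S$, such that:*

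1. *$h$ is invariant under reduction;*
2. *if $\gamma,\delta$ are normal and $h(\gamma)=h(\delta)\le L$, then $\gamma=\delta$;*
3. *$B\le h(\sharp_i)\le2B$, every other token $t$ has $h(t)\ge MB$, and $h(\gamma)\le L-MB$ whenever $s(\gamma)\le K$;*
4. *if $n,k\in\mathbb N$ and both $n+k\,h(\sharp_1)$ and $n+k\,h(\sharp_2)$ are in $S$ and at most $L$, then $n\in S$.*

The proof is in Appendix B.

### 4.3 The Countermodel

Define a numerical model by
$$[\![p]\!]=\{n\mid n>L\}\cup\{h(\gamma)\mid\gamma\text{ is }p\text{-good}\}.$$
These sets are cofinite. They do not contain $0$, since only the empty bag has value $0$ and it is not $p$-good. So the definition also makes sense in the strict case.

Call a number **small** if it is at most $L-MB$. The fillers serve to exclude the small numbers which represent no bag.

**Lemma 15.** *Every small element of $[\![P]\!]$ belongs to $S$.*

A function must also handle the arguments which were accepted without being checked. To describe them, put $X_0=\{0\}$ and, for $a\ge1$,
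$$X_a=\{n\mid n\text{ is not small}\}\cup\{h(\delta)\mid b(\delta)<c+a\}.$$

**Proposition 16.**

1. *Every small element of $[\![P]\!]$ equals $h(\gamma)$ for some $P$-good bag $\gamma$.*
2. *Let $a\ge0$ and let $\gamma$ be a bag such that*
$$a+|N|\le c,\qquad r(\gamma)\ge|N|,\qquad a+|N|\le s(\gamma)\le K(c+1-|N|).$$
*If $a=0$, assume moreover that $\lambda(\gamma)\preceq N$. Then $X_a+h(\gamma)\subseteq[\![N]\!]$.*

Lemma 15 and Proposition 16 are proved in Appendix C. Taking $a=0$ and $\gamma=g_N$ in item 2 gives $h(g_N)\in[\![N]\!]$.

*Proof (Theorem 9).* The bag $g_{\Delta_0}$ is normal and has slack $c+|P_0|$. Its value is small by Proposition 14(3), and belongs to $[\![\Delta_0]\!]$ by the preceding observation.

Suppose this value belongs to $[\![P_0]\!]$. By Proposition 16(1) and Lemma 13, it is the value of a normal $P_0$-good bag. By Proposition 14(2), that bag is $g_{\Delta_0}$. Its slack is not below $c+|P_0|$, so $\Delta_0\vdash P_0$ is derivable, a contradiction. Hence the model falsifies $\Delta_0\vdash P_0$. $\square$

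**Example 17.** Consider the underivable sequent $(q\cdot q')/p\vdash q\cdot(q'/p)$, and let $g$ be the token of its hypothesis. For the argument $g_p$, a rule splits the bag $g+g_p$ into tokens labelled $q$ and $q'$. This splitting says nothing about $g$ alone.

For an unchecked argument $u\in X_1$, another rule splits $g$ itself into $y$ and $z$, labelled $*$ and $q'$. Then $u+h(y)\in[\![q]\!]$ and $h(z)\in[\![q']\!]$. But $y$ alone has large slack and derives nothing, so $h(y)$ is in neither $[\![q]\!]$ nor $[\![q'/p]\!]$. Thus the function is defined on all its arguments, and neither splitting makes the goal true.

## 5 Conclusion

Internal completeness of an infinite union has consequences that can be stated with product, division and iteration alone, and the $\omega$-rule does not prove all of them. This is why the infinitary Lambek calculus is incomplete for languages and for relations. In the commutative case the gap disappears on tame sequents, where cofinite sets of numbers already refute everything underivable.

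**Further Work.** We leave two questions unanswered.

- Does adding finitely many axioms to $\mathbf L^+_\omega$ make it complete for language models?
- Which sequents outside the tame class are true in numerical models? Theorem 4 shows that some of them are underivable, but we have no characterisation.

## References

1. H. Andréka and Sz. Mikulás. Lambek calculus and its relational semantics: completeness and incompleteness. *J. Logic Lang. Inform.* 3, 1994.
2. J. van Benthem. *Language in Action*. North-Holland, 1991.
3. W. Buszkowski. Some decision problems in the theory of syntactic categories. *Z. Math. Logik Grundlag. Math.* 28, 1982.
4. W. Buszkowski. Completeness results for Lambek syntactic calculus. *Z. Math. Logik Grundlag. Math.* 32, 1986.
5. J.-Y. Girard. Locus solum. *Math. Structures Comput. Sci.* 11, 2001.
6. M. Kanovich, S. Kuznetsov and A. Scedrov. Language models for some extensions of the Lambek calculus. *Inform. and Comput.* 287, 2022. arXiv:2008.00070.
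7. S. Kuznetsov. The Lambek calculus with iteration: two variants. *WoLLIC*, 2017. arXiv:1705.07309.
8. S. Kuznetsov. Complexity of the infinitary Lambek calculus with Kleene star. *Rev. Symb. Log.* 14, 2021. arXiv:2005.00404.
9. S. Kuznetsov. Relational models for the Lambek calculus with intersection and constants. *Log. Methods Comput. Sci.* 19(4), 2023.
10. S. Kuznetsov and N. Ryzhkova. A restricted fragment of the Lambek calculus with iteration and intersection operations. *Algebra and Logic* 59, 2020.
11. J. Lambek. The mathematics of sentence structure. *Amer. Math. Monthly* 65, 1958.
12. D. Larchey-Wendling and D. Galmiche. The undecidability of Boolean BI through phase semantics. *LICS*, 2010.
13. M. Okada. Phase semantic cut-elimination and normalization proofs of first- and higher-order linear logic. *Theoret. Comput. Sci.* 227, 1999.
14. M. Okada and K. Terui. The finite model property for various fragments of intuitionistic linear logic. *J. Symbolic Logic* 64, 1999.
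15. E. Palka. An infinitary sequent system for the equational theory of *-continuous action lattices. *Fund. Inform.* 78, 2007.
16. A. Pavaux. Inductive and functional types in ludics. *CSL*, 2017. arXiv:1707.08925.
17. M. Pentus. Models for the Lambek calculus. *Ann. Pure Appl. Logic* 75, 1995.

## A Proof of Lemma 11

Order sequents by the multiset of the heights of their formulas. This order is well-founded, and every premise of a rule is smaller than its conclusion. We prove the first statement by induction along it.

Let $\Gamma\vdash C$ be underivable. It is not an axiom, so neither is any of its approximants. Rules preserve polarities. Hence a rule instance concluding an approximant corresponds to one concluding $\Gamma\vdash C$, and its premises are approximants of premises of the latter. We select finitely many underivable sequents.

- For each data formula in $\Gamma$, select a word $\sigma$ for which the corresponding premise of the left rule is underivable, and select that premise.
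- Only finitely many sequents occur as premises of the other rule instances concluding $\Gamma\vdash C$. Select all the underivable ones. Each of these rule instances has a selected premise.

Take $n$ at least the length of each selected word. By induction hypothesis, for $n$ large enough the $n$-th approximants of all selected sequents are underivable. Then every rule instance concluding the $n$-th approximant of $\Gamma\vdash C$ has an underivable premise.

For the second statement, an induction on formulas shows that approximation shrinks the values of negative formulas and enlarges those of positive formulas. $\square$

## B Proof of Proposition 14

### B.1 From Bags to Vectors

We construct an additive map $\varphi$ from bags to some $\mathbb N^d$ with the following properties:

- it is non-zero on every token and invariant under reduction;
- it is injective on normal bags;
- it sends the fillers to the first two unit vectors, and every other token to a vector which vanishes in those two coordinates.

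Start by sending the fillers and the tokens $g_A$ to distinct unit vectors. Then treat the rules in their order of creation.

For a rule $y+z\to\gamma$, the vector $\varphi(\gamma)$ is already defined. Choose a coordinate $i$ where it is positive; necessarily $i>2$. Add a new coordinate $i'$, and extend every vector defined so far by copying its $i$-th entry to position $i'$. With $\mathbf e_{i'}$ the new unit vector, put
$$\varphi(y)=\mathbf e_{i'},\qquad\varphi(z)=\varphi(\gamma)-\mathbf e_{i'}.$$
Both vectors are non-zero and have non-negative entries, and their sum is $\varphi(\gamma)$.

A normal bag over the enlarged set of tokens has the form $\delta+ky$ or $\delta+kz$, where $\delta$ is a normal bag over the earlier tokens. In its image, entry $i'$ minus entry $i$ equals $k$ or $-k$ respectively. The image therefore determines the added tokens, then $\varphi(\delta)$, and then $\delta$.

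### B.2 From Vectors to Numbers

There are finitely many bags with $s(\gamma)\le K$. Let $\ell$ bound the sum of the entries of $\varphi(\gamma)$ for these bags. Put
$$q=\ell(M+1)+M,\qquad\theta=2q+1,\qquad B=\theta^{d+1},\qquad L=qB.$$
Give coordinate $i$ the weight $B+\theta^i$ if $i\le2$, and $MB+\theta^i$ otherwise. Let $h(\gamma)$ be the weighted sum of the entries of $\varphi(\gamma)$. All weights lie between $B$ and $(M+1)B$, and items 1 and 3 follow directly.

Suppose $h(\gamma)\le2L$. The entries of $\varphi(\gamma)$ then sum to at most $2q<\theta$. They can therefore be read as base-$\theta$ digits of the remainder of $h(\gamma)$ modulo $B$. So $h(\gamma)$ determines $\varphi(\gamma)$, which proves item 2.

For item 4, write $n+k\,h(\sharp_i)=h(\gamma_i)$ for $i=1,2$. Then
$$h(\gamma_1+k\sharp_2)=h(\gamma_2+k\sharp_1)\le2L,$$
so these two bags have the same image under $\varphi$. Comparing first coordinates shows that $\gamma_1$ contains at least $k$ copies of $\sharp_1$. Removing them gives a bag of value $n$. $\square$

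## C Proofs of Subsection 4.3

*Proof (Lemma 15).* For $1\le k\le c$, call a number **$k$-admissible** if it belongs to $S$ or exceeds $L-M_kB$. The $k$-admissible numbers include $0$ and are closed under addition. They are also $(k+1)$-admissible when $k<c$. We prove two statements by induction on $k$.

- **(a)** If $|P|\le k$, every element of $[\![P]\!]$ is $k$-admissible.
- **(b)** If $|N|\le k$, $u$ is $k$-admissible and $t=M_k\,h(\sharp_i)$, then $u+|N|\,t\in[\![N]\!]$.

The lemma is (a) for $k=c$.

*Statement (a).* The case of a variable is immediate. Product, intersection and data connectives follow from the induction hypothesis and closure under addition.

Let $P=P'/H$, and let $n\in[\![P]\!]$ with $n\le L-M_kB$. Choose an instance $\Delta$ of $H$, and put $t_i=M_{k-1}\,h(\sharp_i)$ for $i=1,2$. By (b) for $k-1$ and (I1), we have $|\Delta|\,t_i\in[\![H]\!]$. Hence $n+|\Delta|\,t_i$ belongs to $[\![P']\!]$, and is $(k-1)$-admissible. Moreover
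$$n+|\Delta|\,t_i\le L-M_kB+2(k-1)M_{k-1}B=L-M_{k-1}B.$$
So both numbers $n+|\Delta|\,t_i$ are in $S$, and Proposition 14(4) gives $n\in S$.

*Statement (b).* We use (a) for $k$ and argue by induction on $N$. Since $t\in S$, surplus copies of $t$ can always be absorbed into $u$.

- Let $N=p$. If $u\in S$, then $u+t$ is the value of a bag containing a filler. This bag has negative slack, so it is $p$-good. If $u\notin S$, then $u+t>L$.
- If $N=N_1\wedge N_2$, apply the induction hypothesis to both conjuncts.
- If $N=N_1\cdot N_2$, write $u+|N|t=(u+t+|N_1|t)+|N_2|t$ and apply it to both summands.
- If $N=N'/P$ and $w\in[\![P]\!]$, then $u+w$ is $k$-admissible by (a). Hence $u+w+|N|t\in[\![N']\!]$. $\square$

*Proof (Proposition 16).* We prove both items together, by induction on the size of the formula.

**Item 1.** Let $n\in[\![P]\!]$ be small.

- If $P$ is a variable, the claim holds by definition.

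- Suppose $P$ is a product or a data formula. Then $n=n_1+\dots+n_k$, where $n_j\in[\![P_j]\!]$ and $P_1,\dots,P_k$ are the succedents of the premises of a right rule for $P$. Each $n_j$ is small, so $n_j=h(\gamma_j)$ with $\gamma_j$ a $P_j$-good bag. Put $\gamma=\sum_j\gamma_j$. If all the sequents $\lambda(\gamma_j)\vdash P_j$ are derivable, so is $\lambda(\gamma)\vdash P$. Otherwise $b(\gamma)\le b(\gamma_j)<c+|P|$ for some $j$.

- Suppose $P=P_1\wedge P_2$. By induction hypothesis and Lemma 13, $n$ is the value of a normal $P_1$-good bag and of a normal $P_2$-good bag. They coincide by Proposition 14(2), and this bag is $P$-good.

- Suppose $P=P'/H$. By Lemmas 15 and 13, $n=h(\gamma)$ for a normal bag $\gamma$. If $b(\gamma)<c+|P|$ we are done, so assume the contrary.

  Let $\Delta$ be any instance of $H$. The bag $\gamma+g_\Delta$ is normal, because no token $g_A$ occurs on the left of a rule. Its slack is $b(\gamma)-|\Delta|>c+|P'|$. In particular its size is at most $K$, so its value is small.

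  By item 2 for the members of $\Delta$, and by (I1), we have $h(g_\Delta)\in[\![H]\!]$. Hence $h(\gamma+g_\Delta)\in[\![P']\!]$. The induction hypothesis, Lemma 13 and Proposition 14(2) show that $\gamma+g_\Delta$ is $P'$-good. Given its slack, $\lambda(\gamma),\Delta\vdash P'$ is derivable.

  This holds for every instance, so $\lambda(\gamma),H\vdash P'$ is derivable by (I2). The right rule gives $\lambda(\gamma)\vdash P$. In the strict case this rule applies because $n>0$, so that $\gamma$ is non-empty.

**Item 2.** The bag $\gamma$ is non-empty and has positive rank, so it contains no filler. Hence $h(\gamma)\ge MB$.

- Suppose $N=p$. If $a=0$, then $\lambda(\gamma)\preceq p$, so $\lambda(\gamma)\vdash p$ is derivable and $h(\gamma)\in[\![p]\!]$.

  Let $a\ge1$ and $u\in X_a$. If $u$ is not small, then $u+h(\gamma)>L$. Otherwise $u=h(\delta)$ with $b(\delta)<c+a$. Then $b(\delta+\gamma)\le b(\delta)-s(\gamma)<c$, so $\delta+\gamma$ is $p$-good.

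- Suppose $N=N_1\wedge N_2$. The hypotheses hold for each $N_i$ with the same $a$ and $\gamma$, and the induction hypothesis concludes.

- Suppose $N=N_1\cdot N_2$. Put $\alpha=N_1$ if $a=0$, and $\alpha=*$ otherwise. In both cases $\lambda(\gamma)\preceq\alpha,N_2$. We also have $(a+|N_1|)+|N_2|<s(\gamma)\le cK$.

  So there is a rule $y+z\to\gamma$ in which $y$ has label $\alpha$ and size $a+|N_1|$, and $z$ has label $N_2$ and size $|N_2|$. Both tokens have rank $r(\gamma)-1\ge|N|-1$ and size at most $c\le K$. The induction hypothesis gives $X_a+h(y)\subseteq[\![N_1]\!]$ and $h(z)\in[\![N_2]\!]$. We conclude since $h(y)+h(z)=h(\gamma)$.

- Suppose $N=N'/P$, and let $w\in[\![P]\!]$. We must show that $X_a+h(\gamma)+w\subseteq[\![N']\!]$.

  If $a\ge1$, then $X_a+w\subseteq X_a$. Indeed, by Lemma 15 the number $w$ is in $S$ or is not small, and adding a bag does not increase slack. Apply the induction hypothesis to $N'$, $a$ and $\gamma$.

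  If $a=0$ and $w\in X_{|P|}$, apply the induction hypothesis to $N'$, $|P|$ and $\gamma$. This is legitimate because $|P|+|N'|<|N|$.

  Otherwise $a=0$ and $w\notin X_{|P|}$. By item 1 for $P$, we have $w=h(\delta)$, where $b(\delta)\ge c+|P|$ and $\lambda(\delta)\vdash P$ is derivable. Then $r(\delta)\ge c$ and $s(\delta)\le K$. It follows that
$$r(\gamma+\delta)\ge|N'|,\qquad |N'|\le s(\gamma+\delta)\le K(c+2-|N|)\le K(c+1-|N'|).$$
Moreover $\lambda(\gamma+\delta)\preceq N'/P,\lambda(\delta)\preceq N'$. The induction hypothesis for $N'$, $0$ and $\gamma+\delta$ gives $h(\gamma)+w\in[\![N']\!]$. $\square$
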